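# Optimal rates for the Lasso in diffusion models with nonlinearly parametrised drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\ell_1$-penalised likelihood estimator of an $s$-sparse parameter in $\mathbb R^p$ that enters the drift of a diffusion nonlinearly. The known error bound contains the entropy of the whole parameter set, which grows polynomially in $p$. We remove this term and obtain the minimax rate $\sqrt{s\log(ep/s)/T}$. The drift need only have Hölder smoothness $\beta>3/2$ along each coordinate axis of the parameter. We show that the exponent $3/2$ cannot be lowered, and that the remaining higher-order term is sharp.

## 1. Known results and what is new

We observe on $[0,T]$ a non-explosive solution in $\mathbb R^d$ of
$$dX_t=-b_*(X_t)\,dt+dW_t .$$
Let $(b_\vartheta)_{\vartheta\in\mathbb R^p}$ be a family of drifts and let $\Theta\subset\mathbb R^p$. All drifts are measurable and locally bounded. Write $|\cdot|$ for the Euclidean norm, $\partial_j=\partial/\partial\vartheta_j$, and
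$$\mu_T\phi=\frac1T\int_0^T\phi(X_t)\,dt,\qquad \|f\|_T^2=\mu_T|f|^2,\qquad L=\log(ep/s),\quad 1\le s\le p .$$
The Lasso $\hat\theta$ is any minimiser over $\Theta$ of $\mathcal L_T(\vartheta)+\lambda\|\vartheta\|_1$, where
$$\mathcal L_T(\vartheta)=\frac1T\int_0^Tb_\vartheta(X_t)\cdot dX_t+\frac12\|b_\vartheta\|_T^2 .$$

**Nonlinear drifts.** The best result I know is due to Ciołek, Marushkevych and Podolskij [1, Theorems 3.2 and 4.4, Corollary 5.1]. For a stationary process with invariant law $\mu$ and strongly monotone drift $b_*=b_{\theta_0}$, they prove an oracle inequality and deduce
$$|\hat\theta-\theta_0|\lesssim\frac{\sqrt s}{l_{\min}}\Big(\Delta_1\sqrt{\frac{\log p}{T}}+\frac{\gamma_{4/3}(\Theta,d_1)}{\sqrt T}\Big).$$
Here $l_{\min}$ bounds the Fisher information from below. The quantities $\Delta_1$ and $\gamma_{4/3}$ are the diameter and Talagrand's functional of $\Theta$ for the distance
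$$d_1(\vartheta,\vartheta')^2=\max_j(\mu g_j+\operatorname{Lip}g_j),\qquad g_j=|\partial_jb_\vartheta-\partial_jb_{\vartheta'}|^2 .$$
They make the bound explicit when $\Theta$ is bounded, the derivatives $\partial_jb_\vartheta$ have bounded entries and are Lipschitz in $\vartheta$, and $l_{\min}\asymp d$:
$$|\hat\theta-\theta_0|\lesssim\sqrt{\frac{s\log p}{dT}}+p^{3/4}\sqrt{\frac{s}{d^2T}}.\tag{1}$$
Their estimates for this case require $T\gtrsim p^2sL$. Their lower bound is $\sqrt{s/(dT)}$.

**Related work.** Subsequent papers treat drifts that are linear in the parameter [2, 3, 4]. The sharp rate is known for Ornstein–Uhlenbeck processes [5, 6]. For independent data, van de Geer [7] treats losses built from finitely many linear indices, and general nonlinear losses when $p$ is at most the sample size. Beyhum and Portier [8] assume the required stochastic bound and verify it for single-index losses.

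**What is new.**

1. Theorem 1 is an oracle inequality for general nonlinear drifts with no entropy term. Its martingale bound uses neither ergodicity nor regularity in the state variable.
2. Theorem 2 and Corollary 3 replace (1) by $\sqrt{s\log(ep/s)/(dT)}$ and shorten the required observation time. Under moment and boundedness conditions, $T\gtrsim sL$ suffices up to an additive $\log\log$ term, so $p$ may be exponential in $T$.
3. Theorem 4 is a matching minimax lower bound for each model.
4. Theorem 5 shows that the cost of nonlinearity in Theorem 1 is exact. It also shows that below smoothness $3/2$ the Lasso can miss the optimal rate for every $\lambda$.

Randomised rounding at a single scale goes back to Maurey and was applied to $\ell_1$-penalised likelihood by Barron and coauthors; see [9]. The new step is to round at all dyadic scales, so that consecutive scales differ only by second differences along the axes. The cone below, and tuning with $\log(ep/s)$, follow [10].

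## 2. Results

Fix a deterministic $\theta\in\Theta$ with at most $s$ nonzero coordinates, and put $f_h=b_{\theta+h}-b_\theta$. For a function $F$ on $\mathbb R^p$ let
$$\Delta_{j,t}F(h)=F(h+te_j)-2F(h)+F(h-te_j).$$

**Condition (S)** for a Hilbert seminorm $\|\cdot\|$ says that for all $h\in\mathbb R^p$, $j\le p$ and $t>0$,
$$\|f_{h+te_j}-f_h\|\le Kt,\qquad \|\Delta_{j,t}f(h)\|\le Ht^\beta .$$
By integration, it follows from
$$\|\partial_jb_\vartheta\|\le K,\qquad \|\partial_jb_{\vartheta+te_j}-\partial_jb_\vartheta\|\le Ht^{\beta-1}.\tag{2}$$
Mixed derivatives play no role.

Let $\mathcal E$ be an event on which (S) holds for $\|\cdot\|_T$, with deterministic $K$ and $H$. Unbounded derivatives are allowed. For example, the drift with components $\sum_jz_j^2\sin(A_{ij}/z_j)$ simulated in [1] satisfies (S) with $\beta=2$ and $H=1$ on $\{\max_j\mu_Tz_j^2\le K^2\}$.

Let
$$\mathcal C=\{h\in\Theta-\theta:\|h\|_1\le8\sqrt s\,|h|\}.$$
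Let $\mathcal R(k)$ be the event that $\|f_h\|_T\ge k|h|$ for all $h\in\mathcal C$ with $|h|\ge1/(K\sqrt T)$.

**Theorem 1 (oracle inequality).** Let $\beta\in(3/2,2]$, $\gamma\in(0,1]$, $0<k\le K$ and $\lambda\ge7K\sqrt{L/T}$. Assume one of the following.

(a) $\|\vartheta-\theta\|_1\le R$ for all $\vartheta\in\Theta$, and
$$\lambda\ge C_{\beta,\gamma}\,(H^2R)^{\frac1{2\beta-1}}(L/T)^{\frac{2\beta-2}{2\beta-1}},\qquad C_{\beta,\gamma}^{2\beta-1}=\frac{48\,(108/\gamma)^{2\beta-3}}{(2^{\beta-3/2}-1)^2}.$$

(b) $\beta=2$, $\sup_{\vartheta\in\Theta}\|b_\vartheta-b_\theta\|_T\le D$ on $\mathcal E$ for some $D>0$, and $\lambda\ge14\sqrt{HDL/T}$.

Then for every $x>0$, on $\mathcal E\cap\mathcal R(k)$ and outside an event of probability at most $4e^{-x}$,
$$\|b_{\hat\theta}-b_*\|_T^2+\frac\lambda2\|\hat\theta-\theta\|_1\le(1+\gamma)\|b_\theta-b_*\|_T^2+\frac{108}\gamma\Big(\frac{s\lambda^2}{k^2}+\frac{3sL+x}T\Big).\tag{3}$$
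If also $b_*=b_\theta$, $\gamma=1$ and $\lambda\ge7K\sqrt{(L+x/s)/T}$, then on the same event
$$|\hat\theta-\theta|\le29\sqrt s\,\lambda/k^2,\qquad\|\hat\theta-\theta\|_1\le230\,s\lambda/k^2.\tag{4}$$

The exponent of $L/T$ in (a) exceeds $1/2$, so the nonlinearity enters only through a higher-order term. In (b) the size of $\Theta$ in $\ell_1$ is unrestricted.

To bound the probability of $\mathcal R(k)$ we use a spectral gap.

**(G)** $X$ is a stationary Markov process with law $\mu$, and its semigroup satisfies $\operatorname{Var}_\mu(P_t\phi)\le e^{-2\rho t}\operatorname{Var}_\mu\phi$.

This is weaker than the assumption of [1]:

**(M)** $X$ is stationary, $b_*$ is locally Lipschitz, and $(b_*(z)-b_*(z'))\cdot(z-z')\ge M|z-z'|^2$ for some $M>0$.

We use two standard consequences of (M). First, $\operatorname{Var}_\mu\phi\le\mu|\nabla\phi|^2/(2M)$, and (G) holds with $\rho=M$. This is the Bakry–Émery argument, which does not need reversibility; see [11]. Second, by [1, Theorem 4.1] (see also [12]), there is a constant $C_M$ independent of $d$ such that
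$$\mathbb P\big(\pm(\mu_T\phi-\mu\phi)>C_M\operatorname{Lip}(\phi)\sqrt{y/T}\big)\le e^{-y}.\tag{5}$$
Write $\|f\|_\mu^2=\mu|f|^2$.

**Theorem 2 (restricted eigenvalue).** Assume (G). Assume that (S) also holds for $\|\cdot\|_\mu$, with $\beta\in(3/2,2]$. Suppose that for some $0<l\le K^2$ and all $h\in\mathcal C$,
$$|h|\le R_2,\qquad\mu\big(|f_h|^2\wedge B^2|h|^2\big)\ge l|h|^2.\tag{6}$$
Put
$$m_0=\frac{sK^2}{l}+R_2\Big(\frac{H^2s^\beta}{l}\Big)^{\frac1{2\beta-2}},\qquad N=\lceil\log_2(2+KR_2\sqrt T)\rceil.$$
There is an absolute constant $C$ such that
$$\rho T\ge C\,\frac{B^2}{l}\,(m_0L+x+\log N)\tag{7}$$
implies $\mathbb P(\mathcal E\setminus\mathcal R(\sqrt l/3))\le e^{-x}$. If (M) holds and each $\partial_jb_\vartheta$ is $J$-Lipschitz in the state, then $\rho$ in (7) may be replaced by $l/(C_M^2sJ^2)$.

Suppose the model is identifiable, in the sense that $\|f_h\|_\mu^2\ge l_0|h|^2$ on $\mathcal C$. The second inequality in (6) then holds in either of these cases.

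- (i) If $|\partial_jb_\vartheta|\le K$ pointwise, take $l=l_0$ and $B=8K\sqrt s$, since $|f_h|\le K\|h\|_1$.
- (ii) If $\mu|f_h|^4\le\kappa l_0^2|h|^4$ on $\mathcal C$, take $l=l_0/2$ and $B^2=\kappa l$, since $v\wedge a\ge v-v^2/(4a)$.

The identifiability inequality is also what the proof in [1, §7.2] uses. It must be assumed, because it does not follow from positivity of the Fisher information alone: consider $b_\vartheta(z)=z+(\cos\vartheta,\sin\vartheta)$.

**Corollary 3 (the setting of (1)).** Assume (M), with $b_*=b_{\theta_0}$ for an $s$-sparse $\theta_0\in\Theta$. Suppose that for some $c_1\ge1$:

- $\Theta$ has Euclidean diameter at most $c_1$, and $\ell_1$-diameter $R$;
- $|\partial_jb_\vartheta|^2\le c_1d$ pointwise;
- $\|b_\vartheta-b_{\theta_0}\|_\mu^2\ge d\,|\vartheta-\theta_0|^2/c_1$ on $\Theta$;
- either $d_1(\vartheta,\vartheta')\le c_1|\vartheta-\vartheta'|$, or $|\partial_j^2b_\vartheta|^2\le c_1d$ pointwise.

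There are constants $C,C'$ depending only on $c_1$ and $M$ with the following property. If $\lambda=C\sqrt{d(L+x/s)/T}$ and
$$T\ge C\big\{s\,[\,sL+x+\log\log(3+dT)\,]+R^2L/d\big\},\tag{8}$$
then with probability at least $1-6e^{-x}$,
$$|\hat\theta-\theta_0|+\frac{\|\hat\theta-\theta_0\|_1}{\sqrt s}\le C'\sqrt{\frac{s\log(ep/s)+x}{dT}}.$$
The term $R^2L/d$ in (8) can be dropped if $|b_\vartheta-b_{\theta_0}|^2\le c_1d$ pointwise for $\vartheta\in\Theta$. The factor $s$ before the square bracket can be dropped if $\mu|b_\vartheta-b_{\theta_0}|^4\le c_1d^2|\vartheta-\theta_0|^4$ on $\Theta$.

Since $R^2\le c_1^2p$, even without these refinements the main part of (8) is at most of order $(s^2+p/d)L$, compared with $p^2sL$ in [1].

**Remark (models given only on a box).** Suppose $\Theta\subset Q$ for a closed box $Q$, that (2) holds on $Q$ only, and that $\theta$ has $\ell_\infty$-distance at least $\epsilon$ from $\partial Q$. Then Theorems 1 and 2 hold with $(K,H,J)$ replaced by $(2K,\,4H+2K\epsilon^{1-\beta},\,2J)$.

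To see this, define $\psi_j:\mathbb R\to Q_j$ by $\psi_j(0)=\theta_j$ and $\psi_j'=2$ until $\psi_j$ is within $\epsilon$ of an endpoint. From there let $\psi_j'$ fall linearly to $0$ over a length $\epsilon$. The map $h'\mapsto b_{\psi(h')}-b_\theta$ satisfies (S) with the new constants. Every $\theta+h\in Q$ equals $\psi(h')$ for some $h'$ with $\|h'\|_1\le\|h\|_1$. In the proofs, round $h'$ in place of $h$; only upper bounds on its $\ell_1$-norm are used.

**Theorem 4 (minimax lower bound).** Suppose each $b_\vartheta$, $\vartheta\in\Theta$, satisfies (M), with invariant law $\mu_\vartheta$. Suppose $\mu_\vartheta|b_\vartheta-b_0|^2\le\bar l|\vartheta|^2$ for $s$-sparse $\vartheta\in\Theta$. Let $s\le p/8$ and $T\ge1/M$, and let $\Theta$ contain all $s$-sparse vectors of norm at most $\sqrt{sL/(\bar lT)}$. Then, for an absolute constant $c>0$,
$$\inf_{\tilde\theta}\ \sup_{\vartheta\in\Theta,\ \|\vartheta\|_0\le s}\mathbb P_\vartheta\Big(|\tilde\theta-\vartheta|\ge c\sqrt{sL/(\bar lT)}\Big)\ge c.$$

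So Corollary 3 is minimax optimal when $\bar l\asymp d$, which is the normalisation of [1].

**Theorem 5 (the cost of nonlinearity).** There are absolute constants $A,C,c>0$ such that the following holds. Let $\beta\in(1,2]$, $R\ge1$, $p\ge2$, $\tau=T/\log p\ge1$, and
$$\lambda_\#=R^{\frac1{2\beta-1}}\tau^{-\frac{2\beta-2}{2\beta-1}}.$$
Assume $A\tau^{-1/2}\le\lambda_\#\le R/s$ and $p\ge(R\tau\lambda_\#)^2$. Then there is a model with $d\le2p$ in which:

- every drift satisfies (M) with $M=1$;
- (S) holds surely with $K,H\le C$, and $\|b_\vartheta-b_{\vartheta'}\|_T\ge|\vartheta-\vartheta'|$;
- $\Theta$ is compact and convex, with $\ell_1$-diameter $R$.

In this model there is an $s$-sparse true parameter $\theta_0$ such that, with probability at least $1/2$, simultaneously for all $\lambda\ge0$ and all minimisers,
$$\|b_{\hat\theta}-b_{\theta_0}\|_T^2\ge cs\lambda_\#^2,\qquad\|\hat\theta-\theta_0\|_1\ge cs\lambda_\#.$$

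For $\beta>3/2$ this matches Theorem 1(a), including the logarithms. For $\beta<3/2$, take $R=s=1$ and $p=\lceil T^2\rceil$. Then $\lambda_\#$ exceeds $\sqrt{\log p/T}$ by a power of $T$, so the threshold $3/2$ cannot be lowered.

**Scope.** The endpoint $\beta=3/2$ is left open. As in [1], the results concern global minimisers. Our comparison point $\theta$ is fixed in advance, whereas the event in [1] serves all $\theta$ at once. Condition (S) covers the setting (1), but finiteness of $\gamma_{4/3}$ alone does not imply it.

## 3. Randomised rounding

Fix $h\in\mathbb R^p$ and $\delta>0$, and put $r=\|h\|_1$. Let $\xi\in\mathbb Z^p$ have independent coordinates with
$$\xi_j\in\{\lfloor h_j/\delta\rfloor,\lceil h_j/\delta\rceil\},\qquad\mathbf E\xi_j=h_j/\delta.$$
Here $\mathbf E$ averages over the rounding only, so it is a finite sum. Since $\xi_j$ never has the sign opposite to $h_j$,
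$$\mathbf E|\xi_j|=|h_j|/\delta,\qquad\operatorname{Var}\xi_j\le|h_j|/\delta.$$
Define $I_\delta F(h)=\mathbf EF(\delta\xi)$. If $F$ is continuous, then $I_\delta F(h)\to F(h)$ as $\delta\to0$.

**Lemma 6.** There are weights $w_j\ge0$ with $\sum_jw_j\le r/\delta$, and finitely valued random vectors $\zeta^j\in\mathbb Z^p$ with $\mathbf E\|\zeta^j\|_1\le r/\delta+1$, such that for every vector-valued $F$,
$$I_\delta F(h)-I_{2\delta}F(h)=-\frac12\sum_{j=1}^pw_j\,\mathbf E\,\Delta_{j,\delta}F(\delta\zeta^j).$$

*Proof.* In one variable, $I_\delta$ is piecewise linear interpolation on $\delta\mathbb Z$, so $I_\delta I_{2\delta}=I_{2\delta}$. The function $F-I_{2\delta}F$ vanishes at even multiples of $\delta$ and equals $-\frac12\Delta_{1,\delta}F$ at odd multiples. Hence
$$(I_\delta-I_{2\delta})F(h)=-\tfrac12\mathbf E\big[\mathbf 1_{\{\xi\text{ odd}\}}\Delta_{1,\delta}F(\delta\xi)\big].$$

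In $p$ variables, change the mesh from $2\delta$ to $\delta$ one coordinate at a time, and apply this identity at each step. Step $j$ gives $w_j=\mathbf P(\xi_j\text{ odd})\le|h_j|/\delta$.

In $\delta\zeta^j$, the coordinates before $j$ are rounded with mesh $\delta$ and those after $j$ with mesh $2\delta$. Coordinate $j$ is conditioned to be an odd multiple of $\delta$; if $w_j=0$, take $\zeta^j=0$. Thus $\mathbf E|\zeta^j_i|\le|h_i|/\delta$ for $i\ne j$, and $|\zeta^j_j|\le|h_j|/\delta+1$. ∎

**Lemma 7.** Under (S) with $\beta>1$,
$$\|f_h-I_\delta f(h)\|\le\frac{Hr\delta^{\beta-1}}{2(2^{\beta-1}-1)},\qquad\mathbf E\|f_{\delta\xi}-I_\delta f(h)\|^2\le K^2r\delta.$$

*Proof.* Put $\delta_i=2^{-i}\delta$. Lemma 6 gives $\|(I_{\delta_i}-I_{2\delta_i})f(h)\|\le\frac12Hr\delta_i^{\beta-1}$. Summing over $i\ge1$ gives the first bound.

Changing $\xi_j$ by one moves $f_{\delta\xi}$ by at most $K\delta$. The Efron–Stein inequality, applied in an orthonormal basis, bounds the variance by $K^2\delta^2\sum_j\operatorname{Var}\xi_j\le K^2r\delta$. ∎

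## 4. Proof of Theorem 1

Let $Z(f)=-T^{-1}\int_0^Tf(X_t)\cdot dW_t$. Then
$$\mathcal L_T(\vartheta)=\tfrac12\|b_\vartheta-b_*\|_T^2-Z(b_\vartheta)-\tfrac12\|b_*\|_T^2.\tag{9}$$
The exponential supermartingale gives, for deterministic $f$ and $\eta,y,v>0$,
$$\mathbb P\Big(Z(f)>\frac\eta2\|f\|_T^2+\frac y{\eta T}\Big)\le e^{-y},\qquad\mathbb P\Big(Z(f)>v\sqrt{\frac{2y}T},\ \|f\|_T\le v\Big)\le e^{-y}.\tag{10}$$
On $\mathcal E$ we have $\|f_h-f_{h'}\|_T\le K\|h-h'\|_1$. By (10) and Kolmogorov's criterion, $G(h)=Z(f_h)$ has a version that is continuous on $\mathcal E$. As usual, the likelihood is defined through this version.

Put $\bar H=H/(2^{\beta-3/2}-1)$.

**Proposition 8.** Let $\beta>3/2$ and fix $\eta,\delta,x>0$. On $\mathcal E$, outside an event of probability at most $2e^{-x}$, every $h\in\mathbb R^p$ satisfies, with $r=\|h\|_1$,
$$Z(f_h)\le\eta\|f_h\|_T^2+\frac\eta2K^2r\delta+\frac\eta2\bar H^2r^2\delta^{2\beta-2}+\frac{3Lr}{2\eta\delta T}+\frac{3(4sL+x)}{2\eta T}.\tag{11}$$

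*Proof.* Since $e^{-L}=s/(ep)\le1/e$,
$$\sum_{n\in\mathbb Z^p}e^{-L\|n\|_1}=\Big(1+\frac{2e^{-L}}{1-e^{-L}}\Big)^p\le e^{2s}.\tag{12}$$
Also $p\le e^{sL}$ and $L\ge1$. Put $\delta_i=2^{-i}\delta$. By (10), (12) and a union bound, on $\mathcal E$ and outside probability $2e^{-x}$, the following hold for all $n\in\mathbb Z^p$, $j\le p$ and $i\ge1$:
$$G(\delta n)\le\frac\eta2\|f_{\delta n}\|_T^2+\frac{L\|n\|_1+2s+x}{\eta T},\tag{13}$$
$$-\Delta_{j,\delta_i}G(\delta_in)\le H\delta_i^\beta\sqrt{2(L\|n\|_1+3sL+x+i)/T}.\tag{14}$$

The rest of the proof is deterministic. Fix $h$, and put
$$y=Lr/\delta+4sL+x,\qquad a=\bar Hr\delta^{\beta-1}.$$

*Coarse scale.* Average (13) over $n=\xi$. Lemma 7 gives $\|I_\delta f(h)\|_T\le\|f_h\|_T+a/2$, and therefore
$$I_\delta G(h)\le\eta\|f_h\|_T^2+\frac{\eta a^2}4+\frac\eta2K^2r\delta+\frac y{\eta T}.$$

*Fine scales.* For the vectors $\zeta^j$ of Lemma 6 at mesh $\delta_i$,
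$$L\,\mathbf E\|\zeta^j\|_1+3sL+x+i\le 2^iLr/\delta+4sL+x+i\le2^iy.$$
Telescoping, and using Lemma 6, (14) and Jensen's inequality, we get
$$G(h)-I_\delta G(h)\le\frac12\sum_{i\ge1}\frac r{\delta_i}H\delta_i^\beta\sqrt{\frac{2^{i+1}y}T}=a\sqrt{\frac y{2T}}\le\frac{\eta a^2}4+\frac y{2\eta T}.$$
The series is a multiple of $\sum_i2^{-i(\beta-3/2)}$, which is where $\beta>3/2$ is needed. Adding the two bounds gives (11). ∎

Now take $\eta=\gamma/18$ and $\delta=6L/(\eta\lambda T)$. We claim that on $\mathcal E$, outside probability $4e^{-x}$,
$$Z(f_h)\le\eta\|f_h\|_T^2+\frac\lambda2\|h\|_1+\frac{3(4sL+x)}{2\eta T}\qquad\text{for all }h\in\Theta-\theta.\tag{15}$$

**Case (a).** The fourth term of (11) equals $\lambda r/4$. The second equals $3K^2Lr/(\lambda T)\le\lambda r/16$. For $r\le R$, the third is at most $\lambda r/16$ provided
$$48\bar H^2R\,\delta^{2\beta-3}L/T\le\lambda^2.\tag{16}$$
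Substituting $\delta$ shows that (16) is the condition on $\lambda$ in (a). This proves (15).

**Case (b).** Put $R=16\eta D^2/\lambda$. Since $\bar H^2\le6H^2$ and $48\cdot6\cdot96\le14^4$, (16) holds for this $R$. So (15) holds when $r\le R$.

For $i\ge1$ and $2^{i-1}R<r\le2^iR$, apply Proposition 8 with parameters $(2^i\eta,\,2^{-i}\delta,\,x+i)$. The five terms of (11) are bounded as follows.

- The first is at most $2^i\eta D^2\le\lambda r/8$.
- The second and fourth are unchanged.
- The third is at most $\frac\eta2\bar H^2rR\delta^2\le\lambda r/16$.
- The fifth does not increase.

The total failure probability is at most $\sum_{i\ge0}2e^{-x-i}\le4e^{-x}$. This proves (15).

**Conclusion.** Put $h=\hat\theta-\theta$, $r=\|h\|_1$, and
$$u=\|f_h\|_T,\qquad\hat v=\|b_{\hat\theta}-b_*\|_T,\qquad v=\|b_\theta-b_*\|_T.$$
Sparsity gives $\|\theta\|_1-\|\hat\theta\|_1\le2\sqrt s|h|-r$. Comparing the objective at $\hat\theta$ and at $\theta$, and using (9) and (15),
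$$\hat v^2+\lambda r\le v^2+2\eta u^2+4\lambda\sqrt s|h|+\frac{3(4sL+x)}{\eta T}.$$
On $\mathcal R(k)$ we have
$$|h|\le\max\Big\{\frac r{8\sqrt s},\ \frac{\lambda\sqrt s}{k^2},\ \frac uk\Big\}.\tag{17}$$
Indeed, either $h\notin\mathcal C$, or $|h|<1/(K\sqrt T)\le\lambda\sqrt s/k^2$, or $u\ge k|h|$. It follows that
$$4\lambda\sqrt s|h|\le\frac{\lambda r}2+\eta u^2+\frac{4s\lambda^2}{\eta k^2}.$$
Using $u^2\le2\hat v^2+2v^2$, we obtain
$$(1-6\eta)\hat v^2+\frac{\lambda r}2\le(1+6\eta)v^2+\frac4\eta\Big(\frac{s\lambda^2}{k^2}+\frac{3sL+x}T\Big).$$
Since $2/3\le1-6\eta\le1$ and $(1+6\eta)/(1-6\eta)\le1+\gamma$, this gives (3).

Under the additional assumptions, $(3sL+x)/T\le3s\lambda^2/(49k^2)$. Hence $u^2+\lambda r/2\le115\,s\lambda^2/k^2$, and (17) gives (4). ∎

## 5. Proofs of Theorem 2 and Corollary 3

The next lemma uses the Feynman–Kac method of Wu [13].

**Lemma 9.** Under (G), for $0\le g\le1$ and $y>0$,
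$$\mathbb P\Big(\mu_Tg<\frac{\mu g}3-\frac y{\rho T}\Big)\le e^{-y}.$$

*Proof.* Let $\mathcal A$ be the generator on $L^2(\mu)$. Write a function in its domain as $v=a+w$, with $a$ constant and $\mu w=0$. Differentiating (G) at $t=0$ gives $\mu(v\mathcal Av)\le-\rho\,\mu w^2$. Pointwise,
$$\tfrac12w^2+gv^2\ge g\big(\tfrac12w^2+(a+w)^2\big)\ge ga^2/3.$$
Hence
$$\mu\big(v(\mathcal A-\rho g)v\big)\le-\rho\big(\tfrac12\mu w^2+\tfrac13a^2\mu g\big)\le-\tfrac\rho3\,\mu g\cdot\mu v^2.$$
So the Feynman–Kac semigroup generated by $\mathcal A-\rho g$ has norm at most $e^{-\rho t\mu g/3}$. Applying it to the constant $1$ gives $\mathbb Ee^{-\rho T\mu_Tg}\le e^{-\rho T\mu g/3}$. Markov's inequality finishes the proof. ∎

**Proof of Theorem 2.** Let $m=C_0m_0$, where $C_0$ is a large absolute constant. For each of the $N$ scales $t=2^{-i}R_2$, $0\le i<N$, put
$$\delta=\frac{8\sqrt s\,t}{m},\qquad g_{t,n}=\frac{(|f_{\delta n}|\wedge Bt)^2}{(Bt)^2}.$$
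Let $y=4mL+2s+x+\log N$. By (12), at most $e^{4mL+2s}$ vectors $n\in\mathbb Z^p$ have $\|n\|_1\le4m$. By Lemma 9, with probability at least $1-e^{-x}$, all these $n$ and $t$ satisfy $\mu_Tg_{t,n}\ge\mu g_{t,n}/3-y/(\rho T)$. If $C$ in (7) is large enough, this gives
$$\mu_Tg_{t,n}\ge\frac{\mu g_{t,n}}3-\frac l{80B^2}.\tag{18}$$

In the Lipschitz variant, $\operatorname{Lip}g_{t,n}\le2J\delta\|n\|_1/(Bt)\le64J\sqrt s/B$. Then (5) gives (18) under the modified form of (7).

Work on $\mathcal E$ and assume (18). Take $h\in\mathcal C$ with $|h|\ge1/(K\sqrt T)$, and choose the scale with $t/2<|h|\le t$. Then $r\le8\sqrt s\,t$, so $\mathbf E\|\xi\|_1\le m$. In each of the seminorms $\|\cdot\|_T$ and $\|\cdot\|_\mu$, Lemma 7 gives
$$\mathbf E\|f_{\delta\xi}-f_h\|^2\le\frac{64K^2st^2}m+\frac{4H^2(64s)^\beta t^{2\beta}}{m^{2\beta-2}}\le\frac{64+4\cdot64^2}{C_0}\,lt^2.$$
The last step uses $t\le R_2$ and $2\beta-2\ge1$.

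For $C_0$ large, three applications of Markov's inequality give a realisation $n$ with $\|n\|_1\le4m$ and $\|f_{\delta n}-f_h\|\le\sqrt l|h|/20$ in both seminorms. By (6),
$$\big\||f_{\delta n}|\wedge Bt\big\|_\mu\ge0.95\sqrt l\,|h|.$$
Multiplying (18) by $B^2t^2$ and using $t<2|h|$,
$$\|f_{\delta n}\|_T^2\ge\Big(\frac{0.95^2}3-\frac1{20}\Big)l|h|^2\ge\frac{l|h|^2}4.$$
Therefore $\|f_h\|_T\ge0.45\sqrt l|h|\ge\sqrt l|h|/3$. ∎

**Proof of Corollary 3.** Take $\theta=\theta_0$, $\beta=2$, $K^2=c_1d$ and $l=d/c_1$. Under the pointwise bound on second derivatives, (S) holds surely in both seminorms with $H^2=c_1d$.

Under the condition on $d_1$, let $\phi(z)=\int|z-z'|\,\mu(dz')$. This function is 1-Lipschitz, and $\mu\phi\le\sqrt{d/M}$ by the Poincaré inequality. By (5) and $T\ge x$, there is an event $\mathcal E$ of probability at least $1-e^{-x}$ on which $\mu_T\phi\lesssim\sqrt d$.

Every Lipschitz function $g$ satisfies $g\le\mu g+\operatorname{Lip}(g)\,\phi$. Apply this to $g=|\partial_jb_{\vartheta+te_j}-\partial_jb_\vartheta|^2$. It shows that on $\mathcal E$, (2) holds in both seminorms with $H\lesssim d^{1/4}$.

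In both cases $H\lesssim\sqrt d$, so $m_0\lesssim s$. By (i), $B^2/l\lesssim s$. Hence (8) implies (7).

Condition (a) holds if $\lambda^3\gtrsim dR(L/T)^2$, and this follows from $T\gtrsim R^2L/d$. Now apply (4) with $k^2=l/9$. The two refinements follow by using (b) in place of (a), and (ii) in place of (i). ∎

## 6. Proof of Theorem 4

We use the sparse Varshamov–Gilbert lemma [14].

**(VG)** For integers $1\le m\le n/8$ there is a set $\mathcal V\subset\{0,1\}^n$ of vectors with exactly $m$ ones, at pairwise Hamming distance at least $m/2$, with $\log|\mathcal V|\ge\frac m8\log(1+\frac n{2m})$.

We first bound the Kullback–Leibler divergence between stationary path laws, including the contribution of $X_0$. Put $g=b_0-b_\vartheta$ and $\sigma^2=\mu_\vartheta|g|^2$. We claim that
$$\mathrm{KL}(\mathbb P_\vartheta\,|\,\mathbb P_0)\le(T/2+2/M)\,\sigma^2.\tag{19}$$

Drive stationary solutions $X$ for $b_\vartheta$ and $X'$ for $b_0$ by the same noise. By (M),
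$$\frac d{dt}|X_t-X_t'|^2\le-M|X_t-X_t'|^2+\frac{|g(X_t)|^2}M.$$
Letting $t\to\infty$ shows that the quadratic Wasserstein distance between $\mu_\vartheta$ and $\mu_0$ is at most $\sigma/M$.

Take an optimal coupling $(X_0,Y_0)$ of these laws, independent of $W$. Put $S=1/M$ and solve
$$dY_t=(-b_0(Y_t)+u_t)\,dt+dW_t,\qquad u_t=g(X_t)+\mathbf 1_{\{t<S\}}\frac{X_t-Y_t}{S-t}.$$
Monotonicity gives $|X_t-Y_t|\le(1-t/S)|X_0-Y_0|$ for $t<S$. Thus $Y=X$ from time $S$ on. Moreover, $\mathbb E|u_t|^2\le4\sigma^2$ before $S$, and $\mathbb E|u_t|^2=\sigma^2$ afterwards.

The relative entropy of the law of $(Y_0,W+\int_0^\cdot u)$ with respect to that of $(Y_0,W)$ is at most $\frac12\mathbb E\int_0^{S+T}|u_t|^2dt$. This is Föllmer's bound; see [15]. The solution map for the drift $b_0$, restricted to $[S,S+T]$, sends these two laws to $\mathbb P_\vartheta$ and $\mathbb P_0$. Data processing proves (19).

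Apply (VG) with $(n,m)=(p,s)$, so that $\log|\mathcal V|\ge sL/16$. Take the hypotheses $0$ and $\epsilon v$, $v\in\mathcal V$, where $\epsilon^2=L/(640\,\bar lT)$. They are separated by at least $\epsilon\sqrt{s/2}$. By (19), their divergences from $\mathbb P_0$ are at most
$$\tfrac52T\bar ls\epsilon^2\le\tfrac1{16}\log|\mathcal V|.$$
By [16, Theorem 2.5], every test among such hypotheses has maximal error probability bounded below by an absolute constant. The theorem follows. ∎

## 7. Proof of Theorem 5

**Parameters.** Take $A=4000$, and set
$$\delta=\frac1{\tau\lambda_\#}=(R\tau)^{-\frac1{2\beta-1}}\le1,\quad m=\Big\lfloor\frac R{4\delta}\Big\rfloor,\quad q=\Big\lceil\frac{m\log p}{16}\Big\rceil,\quad a=\frac18\sqrt{\frac m\tau}.$$
The hypotheses give $A^2s\le R/\delta\le\sqrt p$. Hence $m\ge R/(5\delta)$ and $q\le p$, and
$$a^2\ge\frac{R\lambda_\#}{320},\qquad a\le m\delta^\beta,\qquad2a\le\sqrt{q/T}\le3a,\qquad\delta\le\frac{\lambda_\#}{A^2}.\tag{20}$$
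The second inequality holds because $m\delta^{2\beta}\ge R\delta^{2\beta-1}/5=1/(5\tau)$.

Apply (VG) with $n=p-s$. It gives $\log|\mathcal V|\ge m\log p/16\ge q\log2$. Choose $2^q$ distinct vectors $v^\omega\in\mathcal V$, indexed by $\omega\in\{-1,1\}^q$.

**The model.** Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1/5,\infty)$. For $w\in\mathbb R^{p-s}$ define
$$N_\omega(w)=\frac1m\sum_j\Big|\sin^2\frac{\pi w_j}{2\delta}-v_j^\omega\Big|,\qquad\Psi(w)=\frac a{\sqrt q}\sum_\omega\chi(N_\omega(w))\,\omega.$$
Each summand of $N_\omega$ is a squared sine or a squared cosine, so $N_\omega$ is smooth. Since $N_\omega(0)=1$, we have $\Psi(0)=0$.

For $\omega\ne\omega'$, the triangle inequality gives $N_\omega+N_{\omega'}\ge1/2$. Hence at most one term of $\Psi$ is nonzero near any point. By (20),
$$|\partial_j\Psi|\le\frac{Ca}{m\delta}\le C\delta^{\beta-1},\qquad|\partial_j^2\Psi|\le\frac{Ca}{m\delta^2}\le C\delta^{\beta-2}.$$
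Therefore $|\Delta_{j,t}\Psi|\le2C\min(t\delta^{\beta-1},t^2\delta^{\beta-2})\le2Ct^\beta$.

Write $\vartheta=(\vartheta',\vartheta'')\in\mathbb R^s\times\mathbb R^{p-s}$, take $d=p+q$, and define
$$b_\vartheta(z)=z+(\vartheta,\Psi(\vartheta'')),\qquad\Theta=\{\|\vartheta'\|_1\le R/4,\ \|\vartheta''\|_1\le R/4\}.$$
This model has all the listed properties. Let $\theta_0'=\frac R{8s}(1,\dots,1)$ and $\theta_0''=0$.

**The likelihood.** Split $\varepsilon=-W_T/T\sim N(0,I/T)$ into blocks $(\varepsilon',\varepsilon'',\varepsilon''')$ of sizes $s$, $p-s$ and $q$. By (9), the Lasso problem separates into two problems over $\ell_1$-balls. The block $\hat\theta'$ minimises
$$\tfrac12|\vartheta'-\theta_0'-\varepsilon'|^2+\lambda\|\vartheta'\|_1,$$
and the block $\hat\theta''$ minimises
$$F(w)=\tfrac12|w|^2-w\cdot\varepsilon''+\lambda\|w\|_1+\tfrac12|\Psi(w)|^2-\Psi(w)\cdot\varepsilon'''.$$

With probability at least $1-2/p-10/q\ge1/2$,
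$$\|(\varepsilon',\varepsilon'')\|_\infty\le2\tau^{-1/2},\qquad a\le\|\varepsilon'''\|_1/\sqrt q\le3a.$$
The first bound is a Gaussian union bound. The second follows from (20) and Chebyshev's inequality, which places $\sqrt T\|\varepsilon'''\|_1$ in $[q/2,q]$. We work on this event.

**Large penalties: $\lambda>\lambda_\#/1000$.** Let $j\le s$. If $\hat\theta_j>0$, then decreasing it is feasible, so optimality gives $\hat\theta_j-\theta_{0,j}-\varepsilon_j+\lambda\le0$. In all cases,
$$\theta_{0,j}-\hat\theta_j\ge\min\Big\{\frac R{8s},\ \lambda-2\tau^{-1/2}\Big\}\ge\frac{\lambda_\#}{2000}.$$
Both conclusions follow by summing over $j\le s$.

**Small penalties: $\lambda\le\lambda_\#/1000$.** By (20), every feasible $w$ satisfies
$$|w\cdot\varepsilon''|\le\frac{R\lambda_\#}{2A}\le0.04\,a^2,\qquad\lambda\|w\|_1\le0.08\,a^2.$$
Take $\omega=\operatorname{sign}\varepsilon'''$ and the feasible point $w=\delta v^\omega$. There $\frac12|w|^2\le R\delta/8\le40a^2/A^2$, and the last two terms of $F$ sum to at most $-a^2/2$. So $\min F\le-a^2/3$.

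On the other hand, $\Psi(w)$ is always a multiple of a sign vector. Hence every feasible $w$ satisfies
$$F(w)\ge-0.04\,a^2-3a|\Psi(w)|.$$
It follows that $|\Psi(\hat\theta'')|\ge a/12$, and
$$\|b_{\hat\theta}-b_{\theta_0}\|_T^2\ge\frac{a^2}{144}\ge cR\lambda_\#\ge cs\lambda_\#^2.$$

Finally, $\Psi(\hat\theta'')\ne0$ forces $N_\omega(\hat\theta'')<1/5$ for some $\omega$. Hence $\sum_j\sin^2(\pi\hat\theta''_j/2\delta)\ge4m/5$. Since $\sin^2t\le|t|$,
$$\|\hat\theta''\|_1\ge\frac{8m\delta}{5\pi}\ge\frac R{10}\ge\frac{s\lambda_\#}{10}.\qquad∎$$
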